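# Arthur's R-group conjecture for special unitary groups, by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choiy and Goldberg proved that the Knapp–Stein and Langlands–Arthur $R$-groups agree for $p$-adic $\mathrm{SU}_n$ and its inner forms. They deduced this from the same theorem for $\mathrm U_n$. We give a short proof that does not assume the unitary case and needs no cohomological comparison of centralizers. It rests on a pigeonhole count in the $L$-packets of unitary groups. We also show that the accompanying claims, that the $R$-group is constant in $L$-packets and between inner forms, are false.

## 1. The theorem

Let $F$ be a finite extension of $\mathbb Q_p$, for any prime $p$. Let $E/F$ be a quadratic extension, with norm-one group $E^1$. For a Hermitian space $V$ of dimension $n$, put $\tilde G=\mathrm U(V)$ and $G=\mathrm{SU}(V)$. These groups $G$ are the quasi-split $\mathrm{SU}_n$ and all its inner forms. A Levi subgroup of $G$ has the form $M=\tilde M\cap G$, where
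$$\tilde M=\mathrm{GL}_{n_1}(E)\times\dots\times \mathrm{GL}_{n_k}(E)\times \mathrm U(V_0),\qquad \dim V_0\ge 0 .$$

Let $\phi$ be a discrete (that is, elliptic and tempered) parameter of $M$. It lifts along $\mathrm{GL}_n(\mathbb C)\to \mathrm{PGL}_n(\mathbb C)$ to a discrete parameter $\tilde\phi$ of $\tilde M$ [La, Théorème 8.1]. By definition, the packet $\Pi_\phi(M)$ consists of the irreducible constituents of $\Sigma|_M$, for $\Sigma\in\Pi_{\tilde\phi}(\tilde M)$.

Let $W$ be the relative Weyl group of $M$ in $G$. For $\sigma\in\Pi_\phi(M)$ it has four subgroups:

- $W(\sigma)$ is the stabilizer of $\sigma$.
- $W^\circ_\sigma$ is generated by the reflections in the roots $\alpha$ whose rank-one Plancherel measure $\mu_\alpha(\sigma)$ vanishes.
- $W_\phi$ and $W^\circ_\phi$ are the Weyl groups of the centralizer $C_\phi\subset\mathrm{PGL}_n(\mathbb C)$ of $\phi$ and of its identity component. They are taken with respect to the maximal torus $(Z(\hat M)^{W_F})^\circ$ and embedded in $W$ by duality.

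The Knapp–Stein group $R_\sigma$ satisfies $W(\sigma)=R_\sigma\ltimes W_\sigma^\circ$. The Langlands–Arthur group is
$$R_{\phi,\sigma}=\bigl(W_\phi\cap W(\sigma)\bigr)\big/\bigl(W_\phi^\circ\cap W(\sigma)\bigr).$$

**Theorem.** *For all $V$, $M$, $\phi$ and $\sigma\in\Pi_\phi(M)$,*
$$W^\circ_\phi=W^\circ_\sigma\subset W(\sigma)\subset W_\phi .$$
*Hence $R_{\phi,\sigma}=W(\sigma)/W_\sigma^\circ\cong R_\sigma$.*

### Earlier work

Arthur conjectured the isomorphism for all reductive groups [Ar]. Keys treated principal series [Ke], and Goldberg studied $R_\sigma$ for quasi-split $\mathrm{SU}_n$ [Go]. For unitary groups see [BG], [Mok] and [KMSW].

The theorem above is the main result of Choiy and Goldberg [CG, Theorem 6.1]. The only later proof I know is Choiy's [Ch]. It extends their method to pairs of groups with the same derived group, under a working hypothesis. Both proofs have three ingredients.

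1. The identity between the analytic and dual groups $W^\circ$ for $\mathrm U(V)$ and all its Levi subgroups. In [CG] this is quoted from [Mok, §7.6] and [KMSW, §4.6]. In [Ch] a form of it is the working hypothesis.
2. A comparison of the centralizers of $\phi$ and $\tilde\phi$, and of their maximal tori, through exact sequences and Galois cohomology [CG, Lemmas 3.2, 3.3 and 6.2].
3. The inclusion $W(\sigma)\subset W_\phi$. It is stated without proof in [CG]. The proof in [Ch] takes as given that the Langlands correspondence respects twisting by characters.

### What is new

We assume none of these three ingredients. A single counting lemma yields both the identity in (1) and the twisting property needed for (3). The comparison in (2) reduces to the decomposition $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus\mathbb C$.

About packets of unitary groups, the proof uses only their size and their construction by parabolic induction. These facts are deep, their known proofs use intertwining operators, and I do not simplify those proofs. They belong to the statement of the correspondence that defines $\Pi_\phi(M)$, and [CG] assumes them too. We make no appeal to the local intertwining relation, character identities, $L$-functions or formulas for Plancherel measures.

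The restriction method goes back to [GK], [Ke] and [Go]. Weyl groups are read off from classical centralizers as in [BG]. The statement of the counting lemma is the known description of parameters by Jordan blocks [Mœ], which we derive here rather than quote.

Section 4, which is not needed for the theorem, gives counterexamples to the invariance statements [CG, Theorems 6.6 and 6.8].

## 2. Quoted facts

Throughout, $\rho$ denotes an irreducible representation of $WD_E=W_E\times\mathrm{SL}_2(\mathbb C)$ that is bounded on $W_E$. Its conjugate dual is $\rho^*$. We write $\delta\times\delta'$ and $\delta\rtimes\tau$ for normalized parabolic induction to general linear and unitary groups.

**(H) Harish-Chandra's rank-one theory** ([Si]; [Wa, Propositions III.4.1 and IV.2.2]). Let $\pi$ be a discrete series representation of a maximal Levi subgroup of a reductive $p$-adic group.

- $\operatorname{Ind}\pi$ is irreducible or is the sum of two inequivalent irreducible representations.
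- If $\pi'$ is another discrete series representation of the same Levi subgroup, not Weyl conjugate to $\pi$, then $\operatorname{Ind}\pi$ and $\operatorname{Ind}\pi'$ have no common constituent.
- $\mu(\pi)=0$ if and only if a nontrivial relative Weyl element fixes $\pi$ and $\operatorname{Ind}\pi$ is irreducible.

**(GL) General linear groups** ([HT], [He]; [Ze, Theorem 9.7]). The Langlands correspondence $\rho\mapsto\delta_\rho$ is a bijection onto the discrete series of the groups $\mathrm{GL}_d(E)$. It respects twists and conjugate duals. Every $\delta_\rho\times\delta_{\rho'}$ is irreducible.

**(P) Linear algebra of parameters** [GGP, §§3–4 and Theorem 8.1]. Restriction to $WD_E$ identifies classes of parameters of $\mathrm U(V)$ with classes of $n$-dimensional conjugate self-dual representations of sign $(-1)^{n-1}$. Signs multiply under tensor products. A character of $E^\times$ has sign $+1$ if it is trivial on $F^\times$. It has sign $-1$ if it restricts to the quadratic character of $E/F$.

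Call $\rho$ *good* if it is conjugate self-dual of sign $(-1)^{n-1}$. This depends only on the parity of $n$, so it means the same for $V$ and $V_0$. The discrete parameters are the multiplicity-free sums of good representations. A tempered parameter with multiplicity spaces $N_\rho$ has centralizer
$$\prod_{\rho\text{ good}}\mathrm O(N_\rho)\ \times\prod_{\substack{\rho\cong\rho^*\\ \rho\text{ not good}}}\mathrm{Sp}(N_\rho)\ \times\prod_{\substack{\{\rho,\rho^*\}\\ \rho\not\cong\rho^*}}\mathrm{GL}(N_\rho). \tag{1}$$

**(U) Packets of unitary groups** ([Mok, Theorem 2.5.1], [KMSW, §1.6.1]; see [AGIKMS] and [HD] for the foundations). For a tempered parameter $\psi$, let $\Pi_\psi$ be the disjoint union of its packets over all isometry classes of Hermitian spaces of dimension $\dim\psi$. It consists of discrete series if $\psi$ is discrete, and it is a singleton if $\psi=0$.

- **(U1)** $|\Pi_\psi|=2^r$, where $r$ is the number of distinct good constituents of $\psi$.
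- **(U2)** $\Pi_{\rho\oplus\psi\oplus\rho^*}$ is the set of constituents of the representations $\delta_\rho\rtimes\tau$, for $\tau\in\Pi_\psi$.

## 3. Proof of the theorem

**Counting lemma.** *Let $\psi$ be discrete and $\tau\in\Pi_\psi$. Then $\delta_\rho\rtimes\tau$ is reducible if and only if $\rho$ is good and $\rho\not\subset\psi$.*

*Proof.* By (H), the number $\ell(\tau)$ of constituents of $\delta_\rho\rtimes\tau$ is $1$ or $2$. Different $\tau$ give disjoint sets of constituents. For different Hermitian spaces this is Witt cancellation. For the same space it follows from (H), because the Weyl group does not move $\tau$. So (U2) and (U1) give
$$\frac1{|\Pi_\psi|}\sum_{\tau\in\Pi_\psi}\ell(\tau)=\frac{|\Pi_{\rho\oplus\psi\oplus\rho^*}|}{|\Pi_\psi|}=\begin{cases}2&\text{if $\rho$ is good and }\rho\not\subset\psi,\\ 1&\text{otherwise.}\end{cases}$$
A function with values in $\{1,2\}$ whose average is $1$ or $2$ is constant. ∎

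**Notation.** Choose $\Sigma\in\Pi_{\tilde\phi}(\tilde M)$ with $\sigma\subset\Sigma|_M$, and write
$$\tilde\phi|_{WD_E}=\rho_1\oplus\dots\oplus\rho_k\oplus\psi\oplus\rho_{-k}\oplus\dots\oplus\rho_{-1},\qquad \Sigma=\delta_{\rho_1}\otimes\dots\otimes\delta_{\rho_k}\otimes\tau .$$
Here $\rho_{-i}=\rho_i^*$, the parameter $\psi$ is discrete, and $\tau\in\Pi_\psi$. We call the $\rho_i$ and $\psi$ the *blocks* of $\tilde\phi$.

The pairs $(G,M)$ and $(\tilde G,\tilde M)$ have the same relative roots and the same Weyl group. The group $W$ consists of the signed permutations of $\{\pm1,\dots,\pm k\}$ that preserve $\dim\rho_i$. An element $w$ acts on $\Sigma$ by replacing $\rho_i$ with $\rho_{w^{-1}i}$ and fixing $\tau$. Up to positive scalars, the roots are $e_i-e_j$ (for $j\ne\pm i$) and $e_i$, where $e_{-i}=-e_i$.

On the dual side, let $T\cong(\mathbb C^\times)^k\subset\mathrm{GL}_n(\mathbb C)$ be the torus that acts on the block $\rho_i$ by a scalar $t_i=t_{-i}^{-1}$ and trivially on $\psi$. We also write $e_i$ for the character $t\mapsto t_i$. Under duality, $W$ acts on $T$ by the same signed permutations.

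Steps 1 and 2 show that $W^\circ_\sigma$ and $W_\phi^\circ$ are both generated by the reflections in the following vectors:
$$\begin{aligned}&e_i-e_j,&&\text{where } j\neq\pm i\text{ and }\rho_i\cong\rho_j;\\ &e_i,&&\text{where }\rho_i\cong\rho_i^*,\text{ and either $\rho_i$ is not good or }\rho_i\subset\psi .\end{aligned}\tag{2}$$

### Step 1. The group $W_\sigma^\circ$

Up to a positive constant, $\mu_\alpha^{-1}$ is the scalar obtained by composing two opposite rank-one intertwining integrals, viewed as a meromorphic function of an unramified twist. Restriction of functions identifies the representation induced from $\Sigma$ with the one induced from $\Sigma|_M$, and the integrals run over the same unipotent groups. Hence $\mu_\alpha(\sigma)=0$ if and only if $\mu_\alpha(\Sigma)=0$. (This is the argument of [Go, Lemma 2.3].)

Now apply (H) to $\Sigma$.

- For $\alpha=e_i-e_j$, the rank-one induction is $\delta_{\rho_i}\times\delta_{\rho_j}$, which is irreducible. So $\mu_\alpha$ vanishes exactly when $\rho_i\cong\rho_j$.
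- For $\alpha$ proportional to $e_i$, the measure vanishes exactly when $\rho_i\cong\rho_i^*$ and $\delta_{\rho_i}\rtimes\tau$ is irreducible.

By the counting lemma, these are the conditions in (2).

### Step 2. The group $W_\phi^\circ$

The decomposition $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus\mathbb C$ is stable under ${}^L\tilde G$, and elements lying over $W_F\setminus W_E$ act on $\mathbb C$ by $-1$. Taking invariants gives
$$\operatorname{Lie}C_{\tilde\phi}=\mathfrak{gl}_n^{\tilde\phi}=\mathfrak{sl}_n^{\tilde\phi}\cong\mathfrak{pgl}_n^{\phi}=\operatorname{Lie}C_\phi .$$
So $C_{\tilde\phi}^\circ\to C_\phi^\circ$ is an isogeny, and we may compute $W_\phi^\circ$ in the group (1).

The torus $T$ acts on $N_\rho$ with the weights $e_i$ for which $\rho_i\cong\rho$, together with the weight $0$ if $\rho\subset\psi$. Each weight occurs once. Thus $T$ is the product of the diagonal tori of the classical groups in (1). Its image is therefore a maximal torus of $C_\phi^\circ$. This image lies in $(Z(\hat M)^{W_F})^\circ$, so it equals that torus.

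The roots of these classical groups are:

- $e_i-e_j$, whenever $j\ne\pm i$ and $\rho_i\cong\rho_j$;
- $2e_i$ in the symplectic factors, that is, when $\rho_i\cong\rho_i^*$ is not good;
- $e_i$ in the odd orthogonal factors, that is, when $\rho_i\subset\psi$.

Up to scalars this is again (2). Hence $W_\phi^\circ=W_\sigma^\circ$.

### Step 3. The inclusion $W(\sigma)\subset W_\phi$

For a character $\lambda$ of $E^1$, write $\pi\lambda=\pi\otimes(\lambda\circ\det)$ and $\lambda_E(x)=\lambda(x/\bar x)$. The character $\lambda_E$ of $E^\times$ has sign $+1$.

Let $w\in W(\sigma)$. The restrictions of $\Sigma$ and $w\Sigma$ to $M$ are finite sums of irreducible representations, since $E^1M$ is open and normal of finite index in $\tilde M$. Both contain $\sigma$. So $\operatorname{Hom}_M(\Sigma,w\Sigma)$ is nonzero and finite-dimensional. The abelian group $\tilde M/M\cong E^1$ acts on it, and a common eigenvector is an isomorphism $\Sigma\lambda\cong w\Sigma$ for some $\lambda$. Comparing factors gives
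$$\rho_{w^{-1}i}\cong\rho_i\lambda_E\ \text{ for all } i,\qquad \tau\cong\tau\lambda. \tag{3}$$

By the counting lemma, $\psi$ is the sum of the good $\rho$ for which $\delta_\rho\rtimes\tau$ is irreducible. Twisting by $\lambda_E$ preserves goodness, and (3) gives $(\delta_\rho\rtimes\tau)\lambda\cong\delta_{\rho\lambda_E}\rtimes\tau$. Therefore
$$\psi\cong\psi\lambda_E. \tag{4}$$

Let $z\colon W_F\to\mathbb C^\times$ be the cocycle that defines the parameter of $\lambda$, so that $z|_{W_E}=\lambda_E$. View it as taking values in the center of $\mathrm{GL}_n(\mathbb C)$. Let $g\in\mathrm{GL}_n(\mathbb C)$ be the block permutation matrix of $w$. It normalizes $T$, and hence also the centralizer ${}^L\tilde M$ of $T$ in ${}^L\tilde G$.

Thus $g\tilde\phi g^{-1}$ and $z\tilde\phi$ are both parameters of $\tilde M$. By (3) and (4), their corresponding blocks are isomorphic. The blocks determine the class of a parameter of $\tilde M$, by Shapiro's lemma for the general linear factors and by (P) for the unitary factor. So, after multiplying $g$ by an element centralizing $T$, we have
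$$g\tilde\phi g^{-1}=z\tilde\phi .$$
The image of $g$ in $\mathrm{PGL}_n(\mathbb C)$ then centralizes $\phi$ and induces $w$ on the image of $T$. Hence $w\in W_\phi$, and the theorem is proved. ∎

The same three steps, with $\lambda=1$, prove Arthur's conjecture for $\mathrm U(V)$.

## 4. The invariance statements are false

Theorems 6.6 and 6.8 of [CG] assert that the isomorphism class of $R_\sigma$ depends only on $\phi$, both within a packet and across inner forms. Their proof uses a character equal to $\lambda\circ\det$ on the general linear factors and trivial on $\mathrm U(V_0)$. Such a character is in general not trivial on $M$, as the argument requires.

**Proposition.** *For every $E/F$ the following hold.*

1. *For $n=4$, there are $\sigma\in\Pi_\phi(M)$ for the quasi-split group and $\sigma'\in\Pi_\phi(M')$ for its non-quasi-split inner form, with the same $\phi$, such that $|R_\sigma|=2$ and $|R_{\sigma'}|=1$.*
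2. *For the quasi-split $\mathrm{SU}_6$, there are $\sigma_1,\sigma_2$ in one packet $\Pi_\phi(M)$ such that $|R_{\sigma_1}|=2$ and $|R_{\sigma_2}|=1$.*

We need one more quoted fact [CZ, Theorem 2.5.1 (5), (9)]. Let $\psi$ be discrete and of even dimension.

- The members $\tau(\psi,\eta)$ of $\Pi_\psi$ are labelled bijectively by the functions $\eta$ from the constituents of $\psi$ to $\{\pm1\}$.
- $\tau(\psi,\eta)$ is a representation of the quasi-split group exactly when $\prod_\rho\eta(\rho)=1$.
- $\tau(\psi,\eta)\lambda=\tau(\psi\lambda_E,\eta')$, where $\eta'(\rho\lambda_E)=\eta(\rho)$.

The discrete packets of [CZ] are the ones used above. Indeed, they satisfy (U), and the counting lemma recovers $\psi$ from $\tau$.

*Proof.* The group $E^1$ is the product of a finite group containing $-1$ and a power of $\mathbb Z_p$. So it has a character $\lambda$ of order $2$. By Hilbert's Theorem 90, $\lambda_E$ also has order $2$. For $x\in E^1$ we have $\lambda_E(x)=\lambda(x^2)=1$, so $\lambda_E$ factors through the norm. Choose a unitary character $\xi$ of $E^\times$ with $\xi(x\bar x)=\lambda_E(x)$. Then $\xi^*=\xi\lambda_E\neq\xi$.

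Take $\tilde M=E^\times\times\mathrm U(V_0)$ with $V_0\ne0$, so that $W=\{1,w\}$. Take $\Sigma=\xi\otimes\tau$ with $\tau\in\Pi_\psi$ and $\psi$ discrete. The group
$$M=\{(x,h):(x/\bar x)\det h=1\}$$
maps onto $\mathrm U(V_0)$, so $\sigma=\Sigma|_M$ is irreducible. Since $\xi^*\ne\xi$, the list (2) is empty and $R_\sigma=W(\sigma)$. On $M$ we have $\lambda_E(x)=\lambda(\det h)$, so
$$w\sigma\cong(\xi\lambda_E\otimes\tau)|_M=(\xi\otimes\tau\lambda)|_M .$$
Using again that $M$ maps onto $\mathrm U(V_0)$, we find that $|R_\sigma|=2$ if $\tau\lambda\cong\tau$, and $|R_\sigma|=1$ otherwise.

There are infinitely many characters of sign $-1$. Choose two of them, $\chi$ and $\chi'$, such that $\chi,\chi\lambda_E,\chi',\chi'\lambda_E$ are distinct.

For part 1, take $\psi=\chi\oplus\chi\lambda_E$. Twisting by $\lambda$ exchanges the two signs of a label. It fixes $(+,+)$, which belongs to the quasi-split group. It moves $(+,-)$, which belongs to the other form.

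For part 2, take $\psi=\chi\oplus\chi\lambda_E\oplus\chi'\oplus\chi'\lambda_E$. The labels $(+,+,+,+)$ and $(+,-,+,-)$ both belong to the quasi-split group. Twisting by $\lambda$ fixes the first and moves the second. ∎

The theorem shows what remains true. The group $W_\sigma^\circ$ depends only on $\phi$, and every $R_\sigma$ embeds in the single group $W_\phi/W_\phi^\circ$, with image $W(\sigma)/W_\phi^\circ$.
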